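\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\tab}{\mathtt{t}}
\newcommand{\Par}{\mathscr{P}^{\kappa}_d}
\newcommand{\RPar}{\mathscr{RP}^{\kappa}_d}
\newcommand{\qdim}{\operatorname{qdim}}

\title[On the parity of graded Specht modules]{On the parity of graded Specht modules in quantum characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evseev proved that, in quantum characteristic $2$, a graded Specht module of a cyclotomic Hecke algebra lives in degrees of a single, explicitly given, parity. We prove this directly from the definition of the degree of a tableau. A telescoping sum shows that, modulo $2$, the contribution of a node to the degree does not depend on the tableau. Evseev's parity rules for graded decomposition numbers follow.
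\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Group algebras of symmetric groups, and more generally cyclotomic Hecke algebras of type $A$, carry a $\Z$-grading. It arises from Brundan and Kleshchev's identification~\cite{BKblocks} of these algebras with quotients of the algebras of Khovanov--Lauda~\cite{KL} and Rouquier~\cite{Rouquier}. Brundan, Kleshchev and Wang~\cite{BKW} graded the Specht modules $S(\la)$ by attaching a degree to each standard tableau. Decomposition numbers are thereby refined to Laurent polynomials in a variable $q$~\cite{BKdec}.

Evseev~\cite[Theorem 2]{Evseev} showed that in quantum characteristic $2$ all degrees occurring in $S(\la)$ are congruent modulo $2$ to an explicit number $\e(\la)$. He deduced a parity rule for graded decomposition numbers, and with it the existence of such polynomials involving negative powers of $q$. For level one and fields of characteristic $0$, a parity rule valid in every finite quantum characteristic goes back to Tan~\cite{Tan}, who stated it for the canonical basis of the Fock space.

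Evseev's proof has two steps. He first finds the parity of the degree of one particular tableau, the one filled along rows. He then reaches every other standard tableau by a reduced word in the symmetric group, and uses~\cite[Corollary 3.14]{BKW} to identify the change in degree with the degree of an element of the Hecke algebra, which is even.

In this note we remove the second step. The degree of a tableau is by definition a sum of one term for each node, and we show that the parity of each term is determined by the node alone (Lemma~\ref{lem:node}). The reason is that the addable and removable nodes of a partition $\mu$ come in pairs whose residues differ by $\mu_r-\mu_{r+1}$, and these differences telescope. Adding up the terms gives Evseev's theorem in all levels and over all fields (Theorem~\ref{thm:main}). The computation of the parity of tableau degrees uses no permutations, no comparison between tableaux and no quoted result. Representation theory enters only through the standard basis, which describes the grading of $S(\la)$ in terms of tableaux.

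Section~\ref{sec:prelim} fixes notation, mostly that of~\cite{Evseev}. Section~\ref{sec:parity} contains the proof, followed by Evseev's corollaries.

\section{Graded Specht modules}\label{sec:prelim}

Write $\N=\{0,1,2,\ldots\}$ and $I=\Z/2\Z$. Fix a field $F$, integers $d\ge 0$ and $l\ge 1$, and a tuple $\kappa=(k_1,\ldots,k_l)\in I^l$. Let $H_d^{\Lambda}$ be the graded cyclotomic Hecke algebra over $F$ of quantum characteristic $2$ and weight $\Lambda=\Lambda_{k_1}+\cdots+\Lambda_{k_l}$, as in~\cite{BKblocks}. Its presentation will not be needed. When $\kappa=(0)$ and $F$ has characteristic $2$, it is the group algebra $F\mathfrak S_d$.

Let $\Par$ be the set of \emph{multipartitions} $\la=(\la^{(1)},\ldots,\la^{(l)})$ of total size $d$. We extend every partition by infinitely many zero parts. A \emph{node} is a triple $(a,b,m)$ of positive integers with $m\le l$, and it belongs to $\la$ if $b\le \la^{(m)}_a$. Its \emph{residue} is $k_m+b-a\in I$, and an \emph{$i$-node} is a node of residue $i$. The node $(a',b',m')$ lies \emph{below} $(a,b,m)$ if $m'>m$, or if $m'=m$ and $a'>a$.

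A node of $\la$ is \emph{removable} if deleting it leaves a multipartition, and a node outside $\la$ is \emph{addable} if adjoining it gives one. For a removable $i$-node $N$ of $\la$, put
\[
 d_N(\la)=\#\{\text{addable $i$-nodes of $\la$ below $N$}\}-\#\{\text{removable $i$-nodes of $\la$ below $N$}\}.
\]

A \emph{standard $\la$-tableau} $\tab$ is a numbering $N_1,\ldots,N_d$ of the nodes of $\la$ such that, for each $r$, the nodes $N_1,\ldots,N_r$ form a multipartition $\la[r]$. Then $N_r$ is a removable node of $\la[r]$, and the \emph{degree} of $\tab$ is
\begin{equation}\label{eq:deg}
 \deg(\tab)=\sum_{r=1}^d d_{N_r}(\la[r]).
\end{equation}

For a finite-dimensional graded space $M=\bigoplus_n M_n$, write $\qdim M=\sum_n(\dim M_n)q^n$. The graded Specht module $S(\la)$ of~\cite{BKW} has a homogeneous basis indexed by the standard $\la$-tableaux, in which the vector indexed by $\tab$ has degree $\deg(\tab)$. Thus
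\begin{equation}\label{eq:qdim}
 \qdim S(\la)=\sum_{\tab}q^{\deg(\tab)}.
\end{equation}

\section{Parity of degrees}\label{sec:parity}

All congruences are modulo $2$. A Laurent polynomial \emph{has parity} $c\in\Z/2\Z$ if it is a linear combination of powers $q^n$ with $n\equiv c$. For $\la\in\Par$, let $n_i(\la^{(j)})$ be the number of $i$-nodes of $\la$ in component $j$. Following~\cite{Evseev}, define
\begin{equation}\label{eq:eps}
 \e(\la)=\sum_{j=1}^l\sum_{a\ge1}\left\lfloor\frac{\la^{(j)}_a}{2}\right\rfloor+\sum_{1\le j<m\le l}n_{k_m}(\la^{(j)})\ \in\Z/2\Z.
\end{equation}

\begin{lem}\label{lem:node}
If $N=(a,b,j)$ is a removable $i$-node of a multipartition $\la$, then
\[
 d_N(\la)\equiv b-1+\#\{m>j\mid k_m=i\}.
\]
\end{lem}

\begin{proof}
Signs do not matter modulo $2$, so we count the $i$-nodes below $N$ that are addable or removable. We do this in each component $\mu=\la^{(m)}$ with $m\ge j$.

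The addable and removable nodes in this component are the addable node $(1,\mu_1+1,m)$ and, for each $r\ge1$ with $\mu_r>\mu_{r+1}$, the pair
\[
 (r,\mu_r,m)\ \text{ (removable)},\qquad (r+1,\mu_{r+1}+1,m)\ \text{ (addable)}.
\]
The residues in this pair differ by $\mu_r-\mu_{r+1}$. Since there are only two residues, the pair contains one $i$-node if $\mu_r-\mu_{r+1}$ is odd, and zero or two if it is even. Hence, for any $s\ge1$, the number of $i$-nodes in the pairs with $r\ge s$ is congruent to
\[
 \sum_{r\ge s}(\mu_r-\mu_{r+1})=\mu_s.
\]

If $m=j$, the pairs with $r\ge a$ consist of the $i$-node $N$ and the addable and removable nodes below it in this component. So the count is congruent to $\mu_a-1=b-1$.

If $m>j$, the whole component lies below $N$, and the pairs contribute $\mu_1$ modulo $2$. The node $(1,\mu_1+1,m)$ has residue $k_m+\mu_1$, so it contributes $k_m+\mu_1+i+1$ modulo $2$. The total is congruent to $k_m+i+1$, which is odd exactly when $k_m=i$.
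\end{proof}

\begin{thm}[Evseev]\label{thm:main}
Let $\la\in\Par$. Every standard $\la$-tableau $\tab$ satisfies $\deg(\tab)\equiv\e(\la)$. Consequently, $\qdim S(\la)$ has parity $\e(\la)$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:node} to each term of~\eqref{eq:deg}. Every node of $\la$ occurs exactly once, so
\[
 \deg(\tab)\equiv\sum_{(a,b,j)\in\la}(b-1)+\sum_{(a,b,j)\in\la}\#\{m>j\mid (a,b,j)\text{ has residue }k_m\}.
\]
A row of length $n$ has $\lfloor n/2\rfloor$ nodes with $b-1$ odd, so the first sum is congruent to the first term of~\eqref{eq:eps}. The second sum equals the second term. The last assertion follows from~\eqref{eq:qdim}.
\end{proof}

\begin{remark}
In level one, Lemma~\ref{lem:node} says that a node makes an odd contribution to the degree precisely when it lies in an even-numbered column. For example, take the tableau of shape $(3,2^2,1)$ with rows $147$, $25$, $38$, $6$. The terms of~\eqref{eq:deg} are $0,0,0,1,-1,0,0,-1$, and the odd ones come from the entries $4,5,8$ of the second column.
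\end{remark}

\begin{remark}
When no node of $\la$ lies below $N$, the congruence of Lemma~\ref{lem:node} is the calculation made in the proof of~\cite[Lemma 1]{Evseev}. What we add is that it holds for every removable node. The ingredients are familiar from Fock space combinatorics. Removable nodes in one row are matched with addable nodes in the next in, for instance, \cite{Fayers}. The count for $m>j$ is the reduction modulo $2$ of the usual formula for the weight of a partition. In level one, the lemma can also be extracted from the abacus description of the Fock space action, for which see~\cite[\S2]{Tan}.
\end{remark}

For completeness, we now derive the consequences found in~\cite{Evseev}. These deductions are Evseev's, and they use the following standard facts.

There is a subset $\RPar\subseteq\Par$, the \emph{restricted} multipartitions, such that for $\mu\in\RPar$ the graded module $S(\mu)$ has a simple head $D(\mu)$. The degree shifts $D(\mu)\langle n\rangle$ are the graded simple $H_d^\Lambda$-modules, without repetition, and $\qdim D(\mu)$ is invariant under $q\mapsto q^{-1}$; see~\cite[Theorem 5.10]{BKdec} and~\cite{HM}. If $F$ has characteristic $p\ge0$, the \emph{graded decomposition number} is
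\[
 d^{(p)}_{\la\mu}=\sum_{n\in\Z}[S(\la):D(\mu)\langle n\rangle]\,q^n\in\N[q,q^{-1}].
\]
It satisfies $d^{(p)}_{\mu\mu}=1$. By~\cite[Theorem 5.17]{BKdec},
\[
 d^{(p)}_{\la\mu}=\sum_{\nu\in\RPar}d^{(0)}_{\la\nu}\,a^{(p)}_{\nu\mu},
\]
where the entries $a^{(p)}_{\nu\mu}$ of the \emph{graded adjustment matrix} lie in $\N[q,q^{-1}]$ and are invariant under $q\mapsto q^{-1}$. Separating the term $\nu=\la$ gives
\begin{equation}\label{eq:adj}
 d^{(p)}_{\la\mu}-a^{(p)}_{\la\mu}\in\N[q,q^{-1}]\qquad(\la,\mu\in\RPar).
\end{equation}

\begin{cor}\label{cor:dec}
Let $\la\in\Par$ and $\mu\in\RPar$. In every characteristic $p\ge0$:
\begin{enumerate}[(i)]
\item $\qdim D(\mu)$ has parity $\e(\mu)$;
\item $d^{(p)}_{\la\mu}$ has parity $\e(\la)+\e(\mu)$;
\item if $\la$ is restricted, then $a^{(p)}_{\la\mu}$ has parity $\e(\la)+\e(\mu)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, every graded subquotient of a Specht module $S(\nu)$ lives in degrees congruent to $\e(\nu)$. Taking $\nu=\mu$ gives (i). Taking $\nu=\la$ shows that $D(\mu)\langle n\rangle$ can be a composition factor of $S(\la)$ only if $\e(\mu)+n\equiv\e(\la)$, which is (ii). By~\eqref{eq:adj}, every power of $q$ occurring in $a^{(p)}_{\la\mu}$ occurs in $d^{(p)}_{\la\mu}$, so (iii) follows.
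\end{proof}

\begin{cor}\label{cor:odd}
Let $\la,\mu\in\RPar$. If $\e(\mu)=1$, then $\dim D(\mu)$ is even. If $\e(\la)\ne\e(\mu)$, then $a^{(p)}_{\la\mu}(1)$ is even; if moreover this integer is non-zero, then both $a^{(p)}_{\la\mu}$ and $d^{(p)}_{\la\mu}$ involve a negative power of $q$.
\end{cor}

\begin{proof}
An element of $\N[q,q^{-1}]$ that has parity $1$ and is invariant under $q\mapsto q^{-1}$ is a sum of terms $q^n+q^{-n}$ with $n>0$. Apply this to $\qdim D(\mu)$ and to $a^{(p)}_{\la\mu}$, using Corollary~\ref{cor:dec} and~\eqref{eq:adj}.
\end{proof}

\begin{remark}
The last case does occur for $F\mathfrak S_8$ with $p=2$. The partitions $\la=(3,2^2,1)$ and $\mu=(1^8)$ have $\e(\la)=1$ and $\e(\mu)=0$. As noted in~\cite[Corollary 6]{Evseev}, the tables in~\cite[Appendix B]{Mathas} give $a^{(2)}_{\la\mu}(1)=2$.
\end{remark}

\end{document}
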